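# Encoding Matrix Product States at Nearly Optimal Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressing classical data into a Matrix Product State (MPS) reduces amplitude encoding to the preparation of an $N$-qubit state of bond dimension $\chi$. The shallowest known circuits for a general MPS have depth $O(\log N\log\chi)$, while the lower bound is $\Omega(\log N+\log\chi)$. We nearly close this gap. For any fixed $\delta>0$, every MPS can be prepared exactly by a unitary circuit of polynomial size and depth $O(\log N+\log^{1+\delta}\chi)$. The optimal depth $O(\log N)$ is reached at polynomial size whenever $\chi\le N^{1/(\log\log N)^2}$. With fan-out gates, constant depth suffices at quasi-polynomial size. We assume nothing about injectivity, translation invariance or correlation length. The circuits use all-to-all connectivity and many ancillas, all of which return to $|0\rangle$.

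## 1 Introduction

A quantum classifier has to load its input before every run, so the depth of the loading circuit matters. Nakhl, West and Usman [1], following [2], represent the input as an MPS and approximate it by repeated staircases of two-qubit gates. They find empirically that a few staircases preserve classification accuracy. Each staircase has depth linear in $N$, however, and for exact preparation they quote $O(2^N)$ repetitions.

Stronger guarantees are known. Any MPS can be prepared sequentially in depth $O(N\chi^2)$ [3], or as a balanced tree in depth $\mathrm{poly}(\chi)\log N$ [4, 5]. Renormalisation methods [6, 7] reach $\tilde O(\chi^2\log\log N+\chi^4)$ for translation-invariant states with short-range correlations. It was recently shown that ancillas allow any $n$-qubit unitary to be applied exactly in depth $O(n)$ [8, 9]. Using this at each node of the tree gives depth $O(\log N\log\chi)$. To our knowledge this is the best bound for a general MPS, apart from the $O(N)$ bound that holds for all states. We replace the product of logarithms by almost their sum.

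Throughout, circuits consist of arbitrary one- and two-qubit gates on any qubits, and *size* counts both gates and qubits. Logarithms are to base two.

**Theorem 1.** *Let $N,\chi\ge4$ and $m=\log\min\{N,\chi\}$. For an integer $1\le c\le\lceil\log m\rceil$, put $t=c\,m^{1/c}$. Every $N$-qubit MPS of bond dimension at most $\chi$ can be prepared exactly, with all ancillas returned to $|0\rangle$, by a circuit of size $N^{O(1)}\chi^{O(c)}$ and depth*
$$
O\!\left(\log N+t\sqrt{\log\chi\,\log(N\chi)}\right).
$$
*The implied constants are absolute.*

This depth is both $O(\log N+t^2\log\chi)$ and $O(t\log(N\chi))$. Taking $c$ constant, or $c=\lceil\log m\rceil$ so that $t\le2c$, gives three consequences.

1. For fixed $\delta>0$, polynomial size allows depth $O(\log N+m^\delta\log\chi)$. For $\chi=\mathrm{poly}(N)$ this lowers $\log^2N$ to $\log^{1+\delta}N$.
2. For $\chi\le N^{1/(\log\log N)^2}$, polynomial size allows the optimal depth $O(\log N)$. The earlier bound gives this only for bounded $\chi$.
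3. For every $\chi$, size $N^{O(1)}\chi^{O(\log\log N)}$ brings the depth within a factor $O(\log\log N)$ of optimal.

The idea is to run the lower parts of the tree before their inputs exist, and to supply those inputs later by port-based teleportation [10]. Strelchuk, Subramanian and Weisz [11] proposed port-based teleportation as a way to parallelise a single unitary, and Anshu and Nguyen [12] obtained shallow circuits by this route. Precomputation has also been used to parallelise cascades of controlled gates [13].

Shallow teleportation is therefore not our idea. We need a version with logarithmic depth whose successful branch is exactly proportional to the identity, and we prove one using the three-shear device of [8, 9]. Our main contribution is the recursion that uses it to overlap the levels of the tree while keeping the result exact.

We first rewrite an MPS as a tree. We then construct the teleportation circuit, use it for state preparation, and apply the result to Quantum Variational Classifiers (QVCs).

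## 2 Matrix Product States as Trees

An MPS is a normalised state
$$
|\psi\rangle=\sum_{i_1,\dots,i_N}A^{(1)}_{i_1}\cdots A^{(N)}_{i_N}|i_1\dots i_N\rangle
$$
whose matrices have at most $\chi$ rows and columns.

### 2.1 Creating the tree

Set $H=\lceil\log N\rceil$, $d=\lceil2\log\chi\rceil$ and $D=2^d$. Pad the chain to $2^H$ sites with qubits in $|0\rangle$. A *register* consists of $d$ qubits.

An interval $I$ is joined to the rest of the chain by at most two bonds, so the support $\mathcal H_I$ of its reduced state has dimension at most $D$. If $I$ has halves $I'$ and $I''$, then $\mathcal H_I\subseteq\mathcal H_{I'}\otimes\mathcal H_{I''}$.

Bisect the chain repeatedly, and identify each $\mathcal H_I$ with a subspace of a register. At the root identify $|\psi\rangle$ with $|0\rangle$, and at a single site use the first qubit of the register. The inclusions extend to isometries $\mathbb C^D\to\mathbb C^D\otimes\mathbb C^D$, which we call *nodes*. Applying the $H$ levels of nodes to $|0\rangle$ gives $|\psi\rangle$, with all spare qubits in $|0\rangle$.

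A *piece* of height $h$ is a node together with its descendants in the next $h-1$ levels. It has fewer than $2^h$ nodes and maps one register isometrically to $2^h$ registers. Cutting between levels divides a piece into *bands*, each of which is a row of smaller pieces.

We use two known facts.

- Every $n$-qubit unitary has an exact circuit of depth $O(n)$ and size $O(4^n)$ that restores its ancillas [9, Theorem 1.2]. A node therefore takes depth $O(d)$ and size $D^{O(1)}$.
- Copying a computational-basis bit to $n$ places, and computing a parity or AND of $n$ bits, take depth $O(\log n)$ and size $O(n)$. So does reflecting about $|0^n\rangle$. Overlapping diagonal gates can run simultaneously on temporary copies of their inputs [14].

### 2.2 The lower bound

For $4\le\chi\le2^{N/2}$, standard arguments give a worst-case depth $T=\Omega(\log(N\chi))$ with any number of ancillas.

In the GHZ state the first qubit is correlated with every other qubit. Their backward light cones must meet, so $N\le4^T$.

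Also, every state on $n=2\lfloor\log\chi\rfloor$ qubits has bond dimension at most $\chi$. The backward light cone of those qubits has at most $n2^T$ gates, in finitely many possible layouts. Counting real parameters gives $16n2^T\ge2^{n+1}-2$.

## 3 Teleporting into a Precomputed Circuit

A *port* consists of a *label*, made of a flag qubit and a register, and a *payload*, which for now is one register. With $\alpha$ ranging over the $D$ basis states, define
$$
|\Phi\rangle=\frac1{\sqrt D}\sum_\alpha|1,\alpha\rangle|\alpha\rangle,\qquad
|*\rangle=\frac1{\sqrt D}\sum_\alpha|0,\alpha\rangle,\qquad
|e_\alpha\rangle=|*\rangle|\alpha\rangle .
$$
A port in state $\Phi$ is an unused Bell pair. A port in state $e_\alpha$ has received $\alpha$, and its label keeps no record of the value.

Let $R$ be a power of two. Take $R$ ports, indexed by $i$, and $D$ *blocks* of $R$ qubits, indexed by $(\alpha,j)$. Put $|\Omega\rangle=|0^{DR}\rangle|\Phi\rangle^{\otimes R}$ and
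$$
A_\alpha^\dagger=\frac1{\sqrt R}\sum_j|1\rangle\langle0|_{\alpha,j},\qquad
B_\alpha^\dagger=\sqrt{\frac DR}\sum_i|*\rangle\langle1,\alpha|_i .
$$
In the unit vector $B_\alpha^\dagger\Omega$, one port is in state $e_\alpha$ and its position is in uniform superposition.

**Lemma 1.** *There is a unitary $G$ on the blocks and labels such that*
$$
\langle\Omega|B_\beta\,G\,A_\alpha^\dagger|\Omega\rangle=\lambda\,\delta_{\alpha\beta},\qquad|\lambda-1|=O(D^5/\sqrt R).
$$
*It has a circuit of depth $O(\log(DR))$ and size $(DR)^{O(1)}$ that restores its scratch qubits.*

*Proof.* For large $R$, the $A_\alpha$ and $B_\alpha$ behave like oscillator modes [15]. We exchange the two families by three shears and bound the error.

**The circuit.** Let $\varphi=D/(4\sqrt R)$. For $q\in\mathbb R^D$ define the label unitaries
$$
M(q)=\sum_\alpha e^{-\mathrm i\varphi q_\alpha Y}\otimes|\alpha\rangle\langle\alpha|,\qquad
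F=1-2|*\rangle\langle*|,\qquad
W(q)=F\,M(q)\,F\,M(q)^\dagger .
$$
The operators $Q_\alpha=A_\alpha+A_\alpha^\dagger=R^{-1/2}\sum_jX_{\alpha,j}$ commute. Let $S$ apply $W(q)$ to every label, controlled on their joint eigenvalue $q$. Let $\Gamma$ apply a phase $\mathrm i$ for each block qubit in $|1\rangle$ and each flag in $|0\rangle$. Set
$$
G=S\,\Gamma S\Gamma^\dagger S .
$$

The controlled applications of $M$ are a product of the $DR^2$ gates
$$
\exp\!\big(-\mathrm i\varphi R^{-1/2}X_{\alpha,j}\otimes(Y\otimes|\alpha\rangle\langle\alpha|)_i\big).
$$
One layer of single-qubit basis changes makes all of these diagonal, and each then needs only an AND and a constant-size gate. The reflection $F$ is a reflection about zero conjugated by Hadamards. This gives the stated depth and size.

**Ideal oscillators.** Take bosonic modes $a_\alpha,b_\alpha$ with total number operator $\hat n$, and define
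$$
K_0=\tfrac12\sum_\alpha(a_\alpha+a_\alpha^\dagger)(b_\alpha^\dagger-b_\alpha),\qquad S_0=e^{K_0},\qquad\Gamma_0=\mathrm i^{\hat n}.
$$
For one pair of modes, use the coordinates $x=a+a^\dagger$ and $y=b+b^\dagger$. Then $K_0=-x\partial_y$ and $\Gamma_0K_0\Gamma_0^\dagger=y\partial_x$. The three shears in $G_0=S_0\Gamma_0S_0\Gamma_0^\dagger S_0$ transform a wavefunction as
$$
\phi(x,y)\mapsto\phi(x,y-x)\mapsto\phi(x+y,-x)\mapsto\phi(y,-x).
$$
The vacuum is proportional to $e^{-(x^2+y^2)/4}$, and $a^\dagger$ and $b^\dagger$ multiply it by $x$ and $y$. Hence
$$
G_0\,a_\alpha^\dagger|0\rangle=b_\alpha^\dagger|0\rangle. \tag{1}
$$

At every moment during these shears, the state is a product of $D$ two-mode states. Each factor is a Gaussian times a polynomial of degree at most one, taken from a compact family independent of $D$ and $R$. Its number moments are therefore bounded. By convexity of the fourth power, the whole state $\phi$ satisfies
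$$
\|(\hat n+1)^2\phi\|=O(D^2). \tag{2}
$$

**The generator of $S$.** Write the real vector $u=M(q)|*\rangle$ as $\cos\theta\,|*\rangle+\sin\theta\,|w\rangle$, where $w$ is a real unit vector orthogonal to $|*\rangle$ and $0\le\theta\le\pi$. Since $W(q)$ is the product of the reflections in $|*\rangle$ and $u$,
$$
W(q)=\exp\big(|*\rangle\langle\xi|-|\xi\rangle\langle*|\big),\qquad\xi=2\theta w.
$$
Moreover,
$$
\xi=\frac{2\varphi}{\sqrt D}\sum_\alpha q_\alpha|1,\alpha\rangle+r(q),\qquad\|r(q)\|=O(\varphi^2|q|^2).
$$
For $\varphi|q|\le1$, this follows by expanding $u$ and using $\xi=2(u-|*\rangle)+O(\|u-|*\rangle\|^2)$. For $\varphi|q|>1$, it follows from $\|\xi\|\le2\pi$. Thus $S=e^{K+E}$, with anti-Hermitian operators
$$
K=\tfrac12\sum_\alpha Q_\alpha(B_\alpha^\dagger-B_\alpha),\qquad
E=\sum_i\big(|*\rangle\langle r(Q)|-|r(Q)\rangle\langle*|\big)_i .
$$

**A counting bound.** Let $\Pi=1-|\Phi\rangle\langle\Phi|$ and $\nu=\sum_i\Pi_i$. For a single-port operator $g$ and any vector $\Psi$,
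$$
\Big\|\sum_ig_i\Psi\Big\|\le
\begin{cases}
\|g\|\,\|\nu\Psi\|&\text{if }g=\Pi g\Pi,\\
3\sqrt R\,\|g\|\,\|(\nu+1)^{1/2}\Psi\|&\text{if }\langle\Phi|g|\Phi\rangle=0.
\end{cases}\tag{3}
$$
To see this, decompose $\Psi$ according to the set of ports orthogonal to $\Phi$. The part $\Pi g\Pi$ preserves a set of size $n\le R$ and contributes at most $n\|g\|$. The part $\Pi g(1-\Pi)$ connects that set to at most $R$ larger sets, each reached from $n+1$ sets. Cauchy–Schwarz bounds its contribution by $\|g\|\sqrt{R(n+1)}$. The part $(1-\Pi)g\Pi$ is the adjoint of an operator of the same kind.

**Comparing the two evolutions.** Define a contraction $J$ from Fock space to the blocks and ports. It sends occupations $(n_\alpha,n'_\alpha)_\alpha$ to the product of normalised symmetric states with $n_\alpha$ ones in block $\alpha$, with $n'_\alpha$ ports in $e_\alpha$, and with the other ports in $\Phi$. Occupations that do not fit are sent to zero. Then $\Gamma J=J\Gamma_0$ and $\nu J=J\hat n_b$, where $\hat n_b=\sum_\alpha b_\alpha^\dagger b_\alpha$.

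Put $f(n)=\sqrt{\max\{0,1-n/R\}}$, $\tilde a_\alpha=f(a_\alpha^\dagger a_\alpha)a_\alpha$ and $\tilde b_\alpha=f(\hat n_b)b_\alpha$. On one port,
$$
\sqrt D\,|1,\alpha\rangle\langle*|\otimes1=|\Phi\rangle\langle e_\alpha|+\Lambda_\alpha ,
$$
where $\Lambda_\alpha=\Pi\Lambda_\alpha\Pi$, $\|\Lambda_\alpha\|\le\sqrt D$ and $\Lambda_\alpha^\dagger e_\beta=0$ for all $\beta$. Counting terms in the symmetric states gives the exact identities
$$
Q_\alpha J=J(\tilde a_\alpha+\tilde a_\alpha^\dagger),\qquad
B_\alpha^\dagger J=J\tilde b_\alpha^\dagger,\qquad
B_\alpha J=J\tilde b_\alpha+\frac1{\sqrt R}\sum_i(\Lambda_\alpha)_iJ .
$$

The vector $((K+E)J-JK_0)\phi$ therefore has three contributions.

- Replacing $a,b$ by $\tilde a,\tilde b$ costs $O(D/R)\|(\hat n+1)^2\phi\|$, because $1-f(n)\le n/R$.
- The $\Lambda_\alpha$ terms cost $O(D^{3/2}/\sqrt R)\|(\hat n+1)^{3/2}\phi\|$, by the first case of (3).
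- The second case of (3) applies to $E$ in each joint eigenspace of the $Q_\alpha$, because $\Phi$ has flag $1$ and $|*\rangle$ has flag $0$. It gives
$$
\|EJ\phi\|\le O(\varphi^2\sqrt R)\Big\|\sum_\alpha Q_\alpha^2(\nu+1)^{1/2}J\phi\Big\|\le O(D^3/\sqrt R)\|(\hat n+1)^{3/2}\phi\|.
$$

Integrating the derivative of $e^{(1-\sigma)(K+E)}Je^{\sigma K_0}\phi$ over $0\le\sigma\le1$ now gives
$$
\|SJ\phi-JS_0\phi\|\le O(D^3/\sqrt R)\max_\sigma\|(\hat n+1)^2e^{\sigma K_0}\phi\|.
$$
Applying this to each shear, and using (1) and (2), we obtain
$$
\|GA_\alpha^\dagger\Omega-B_\alpha^\dagger\Omega\|=O(D^5/\sqrt R). \tag{4}
$$

**Exact proportionality.** Fix $\alpha$. Apply $Z$ to every qubit of block $\alpha$, and change the signs of $|1,\alpha\rangle$ in every label and $|\alpha\rangle$ in every payload. This operation fixes $\Omega$ and commutes with $G$. It negates $A_\alpha$ and $B_\alpha$ and fixes the other modes, so the matrix in the lemma is diagonal.

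Permuting the values of $\alpha$ everywhere also fixes $\Omega$ and commutes with $G$. The diagonal entries are therefore equal, and (4) bounds their distance from $1$. ∎

### 3.1 Applying an isometry in advance

Let $\widetilde V$ be any isometry on a register. Apply it to every payload, so that each port is in the state $\Phi_{\widetilde V}=(1\otimes\widetilde V)\Phi$. When an input register arrives, we *teleport* it in three steps.

1. Map $|\alpha\rangle|0^{DR}\rangle$ to $|0\rangle A_\alpha^\dagger|0^{DR}\rangle$, then apply $G$. For the first map, create a uniform superposition of $j$, set qubit $(\alpha,j)$ using ANDs, and erase $(\alpha,j)$ using parities.
2. Number the ports $0,\dots,R-1$. Compute a *pointer* $p$, the bitwise XOR of the positions whose flag is $0$.
3. *Shift* the ports by $i\mapsto i\oplus p$. Given enough copies of the bits of $p$, this takes $\log R$ layers of controlled swaps.

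Suppose we then project the input and blocks onto zero, the pointer onto the uniform superposition, label $0$ onto $|*\rangle$, and all other ports onto $\Phi_{\widetilde V}$. The resulting map into payload $0$ is exactly
$$
|\alpha\rangle\longmapsto\lambda\,\widetilde V|\alpha\rangle. \tag{5}
$$
For $\widetilde V=1$ this is Lemma 1, because steps 2 and 3 send $B_\beta^\dagger\Omega$ to $e_\beta\otimes\Phi^{\otimes(R-1)}$ with a uniform pointer. The general case follows because all three steps commute with applying $\widetilde V$ to every payload. In particular, $\lambda$ does not depend on $\widetilde V$ or on the size of its output.

## 4 State Preparation using Teleportation

Cleaning up after every teleportation would multiply the depth by a constant at each level of a recursion. We therefore work with circuits whose clean-up can be postponed.

A *draft* of an isometry $V$ is a pair of circuits $(U,C)$. The qubits of $U$ are divided at its end into an *output* and a *remainder*. The clean-up $C$ acts only on the remainder, and for all $\alpha$,
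$$
\langle0|_{\rm rem}\,C\,U|\alpha\rangle|0\rangle=\mu V|\alpha\rangle .
$$
We call the scalar $\mu$ the *amplitude*. The draft has *depth* $T$ if each of $U$ and $C$ has depth at most $T$. It has *latency* $\tau\le T$ if $U$ does not touch the output after layer $\tau$. Its size is that of both circuits together. An *exact implementation* is a draft with $\mu=1$ and empty $C$.

### 4.1 Joining pieces

**Lemma 2.** *Let a piece of height at most $h$ be cut into at most $k$ bands. Suppose its $n$ smaller pieces have drafts of latency $\tau$, depth $T$, size at most $s$ and amplitudes $\mu_1,\dots,\mu_n$. For $0<\eta\le1/2$, put $\ell=h+d+\log(1/\eta)$. Then the whole piece has a draft with*
$$
s'=2^{O(\ell)}s,\qquad\tau'=\tau+O(k\ell),\qquad T'=\max\{T,\ \tau'+O(\log s')\}+O(\ell).
$$
*Its amplitude is $\lambda^n\prod_i\mu_i$, where $\lambda$ depends only on $D$ and $\eta$, and $|\lambda-1|\le\eta$.*

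*Proof.* Choose $R$ in Lemma 1 so that $|\lambda-1|\le\eta$ and $\log R=O(d+\log(1/\eta))$. The new circuit $U$ has three stages.

First, for every smaller piece, create $R$ ports and run that piece's circuit $U$ on each payload. All of this happens in parallel. The outputs are ready at time $\tau+O(1)$ and the remainders at time $T+O(1)$.

Second, go through the bands in order and teleport the input of each piece into its ports. For now, shift only the labels and outputs. These have $2^{O(\ell)}$ qubits, so each band takes depth $O(\ell)$. The outputs at position $0$ are the inputs of the next band, and those of the last band form the new output. This proves the latency bound.

Third, copy the pointer bits enough times to control the shifts of the remainders. The copies are ready by time $\tau'+O(\log s')$. Once the remainders are also ready, shift them in $O(\log R)$ layers. Leave the copies in place.

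The new clean-up does the following for every smaller piece, in parallel and on disjoint qubits.

- It removes the pointer copies and applies Hadamards to the pointer.
- It applies Hadamards to label $0$, sending $|*\rangle$ to zero.
- It reverses the first stage on ports $1,\dots,R-1$.
- It applies the smaller piece's clean-up to the remainder of port $0$.

This takes depth $\max\{T+O(1),O(\log s')\}$. The size bound holds because $n<2^h$ and $R=2^{O(\ell)}$.

It remains to find the amplitude. The postponed shifts and the clean-up of a piece act on qubits that later bands do not touch. We may therefore evaluate them directly after that piece's teleportation. Apply (5) with $\widetilde V|\alpha\rangle=U|\alpha\rangle|0\rangle$, the full isometry of the smaller draft including its remainder. Cleaning and projecting that remainder then leaves $\lambda\mu_i$ times the isometry of piece $i$. Composing the pieces gives the claim. ∎

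Only the copy in port $0$ contributes a factor $\mu_i$. The imperfections of the unused copies are undone when their circuits are reversed, so they do not accumulate.

### 4.2 Removing the error

The next lemma is oblivious amplitude amplification [16], in the form for isometries also used in [7].

**Lemma 3.** *A draft of depth $T$, size $s$ and amplitude $|\mu|\ge1/2$ gives an exact implementation of depth $6T+O(\log s)$ and size $O(s)$.*

*Proof.* Add one qubit to the remainder and apply to it a gate whose $\langle0|\cdot|0\rangle$ entry is $1/(2\mu)$. Let $\mathcal U$ be this gate together with $CU$. Let $P$ project the initial ancillas onto zero, and let $P'$ project the remainder onto zero. Then $\mathcal M=P'\mathcal UP$ equals $V/2$, and
$$
P'\,\mathcal U(2P-1)\,\mathcal U^\dagger(2P'-1)\,\mathcal U\,P=4\mathcal M\mathcal M^\dagger\mathcal M-3\mathcal M=-V .
$$
Since $V$ is an isometry, no amplitude lies outside the range of $P'$. The two reflections have depth $O(\log s)$, and the sign is a global phase. ∎

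### 4.3 Proof of Theorem 1

We treat short and tall pieces differently. Up to height $d$, the cost of teleporting is set by $d$, and we postpone all amplification to the end. Above height $d$, it is set by the accuracy required. There we amplify at every level, so that the lower levels can use fewer ports.

**Short pieces.** Put $h_0=\min\{H,d\}\le3m$, $k=\lceil h_0^{1/c}\rceil$ and $\eta=1/(2c\,2^{h_0})$. Start from exact implementations of single nodes. For $j=1,\dots,c$, use Lemma 2 to obtain drafts of all pieces of height at most $\min\{k^j,h_0\}$.

Here $\ell=O(d)$, so by induction
$$
s_j=D^{O(j)},\qquad\tau_j=O(jkd),\qquad T_j\le\max\{T_{j-1},O(jkd)\}+O(d).
$$
Thus $T_c=O(ckd)=O(td)$.

Also by induction, the amplitude of a piece with $n$ nodes at step $j$ is a power of $\lambda$ with exponent at most $jn$. At step $c$, its modulus is therefore at least $(1-\eta)^{c2^{h_0}}\ge1/2$. Lemma 3 gives exact implementations of all pieces of height at most $h_0$, with depth $O(td)$ and size $D^{O(c)}$. If $H\le d$, this proves the theorem.

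**Tall pieces.** Suppose $H>d$. Let $T^{(i)}$ and $s^{(i)}$ bound the depth and size of our exact implementations of pieces of height at most $36^id$. The case $i=0$ was just treated.

For $i\ge1$, cut the piece into at most $36$ bands of height at most $36^{i-1}d$. Apply Lemma 2 with $\eta=2^{-36^id-1}$. The amplitude has modulus at least $1/2$, so Lemma 3 applies. Since $\ell=O(36^id)$,
$$
\log s^{(i)}\le\log s^{(i-1)}+O(36^id),\qquad
T^{(i)}\le6T^{(i-1)}+O(36^id+\log s^{(i)}).
$$
Summing the geometric series, and using $c\le t$, gives
$$
\log s^{(i)}=O(36^id+cd),\qquad T^{(i)}=O(36^id+6^itd).
$$

Take the least $i$ with $36^id\ge H$. Then $36^id<36H$ and $6^i<6\sqrt{H/d}$. The whole tree has an exact implementation of size $2^{O(H+cd)}=N^{O(1)}\chi^{O(c)}$ and depth $O(H+t\sqrt{Hd})$. Applying it to $|0\rangle$ prepares $|\psi\rangle$. ∎

The proof uses only the tree of Section 2.1. It therefore also covers periodic MPS and balanced binary tree tensor networks.

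### 4.4 Preparation with fan-out gates

An unbounded fan-out gate can be realised in constant depth by measurement and feed-forward [17]. With measurements, constant-depth preparation is known for special families of MPS [18]. The tree with constant-depth nodes [8, 19] gives depth $O(\log N)$ in general.

**Theorem 2.** *Fix $\delta>0$ and allow fan-out gates. Every MPS can be prepared exactly, with all ancillas restored, (a) in depth $O(\log^\delta N)$ and size $(N\chi)^{O(1)}$, and (b) in constant depth and size $(N\chi)^{O(\log^\delta N)}$.*

*Proof.* Copying, parity and AND now have exact constant-depth circuits of polynomial size [20, 21]. Each node has one of size $D^{O(1)}$ [8, 19]. All of these restore their ancillas.

Consider a bijection $\pi$ of bit strings such that each bit of $\pi$ and of $\pi^{-1}$ has a decision tree of depth $w$. Each such bit is a parity of at most $2^w$ ANDs. We can thus compute $\pi(z)$ into fresh qubits, erase $z$ using $\pi^{-1}$, and swap. This takes constant depth and size polynomial in $2^w$ and the string length. A shift is such a bijection with $w=\log R+1$. Teleportation and the reflections of Lemma 3 consequently have constant depth.

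Set $c=\lceil1/\delta\rceil$, $k=\lceil H^{1/c}\rceil$ and $\eta=2^{-H-1}$. In round $j=1,\dots,c$, we pass from exact implementations of height at most $k^{j-1}$ to height at most $k^j$.

For (a), use the constructions of Lemmas 2 and 3. Each round changes depth $T$ to $6T+O(k)$ and keeps the size polynomial.

For (b), nest the teleportations, as in [22]. Build a draft spanning $j$ bands by applying its top piece directly to the input. Then teleport each resulting register into $R$ ports built from drafts spanning the remaining $j-1$ bands. By (5), the amplitude is a power of $\lambda$ with exponent below $2^H$.

When this definition is unrolled, all Bell pairs can be created at once, then all top pieces applied at once, and then steps 1 and 2 of all teleportations performed at once. Only the nested shifts remain, and together they form a bijection of bit strings. The outermost pointers are never moved, and each pointer identifies the port that holds the next relevant one. Every bit of the bijection and of its inverse therefore has a decision tree of depth at most $k\log R+1$.

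The clean-up consists of Hadamards and reversals of unused ports, all on disjoint qubits. After Lemma 3, a round thus changes depth $T$ to $O(T)$ and size $s$ to $(s(N\chi)^k)^{O(1)}$. There are $c=O(1)$ rounds, which proves (b). ∎

## 5 Encoding for Quantum Variational Classifiers

A QVC assigns a label by comparing expectation values in a state obtained from the encoded input. Without hardware noise, two circuits that prepare the same input state give the same predictions, on both clean and adversarial data.

Theorem 1 applies to any MPS approximation of the data, and adds no error to it. In particular, it applies to the staircase encodings of [1]. Each staircase has one two-qubit gate across each cut, so $L\ge2$ staircases produce an MPS with $\chi\le4^L$. Run directly, they have depth $\Theta(N+L)$. Theorem 1 with $c=\lceil\log m\rceil$ prepares the identical state in depth
$$
O(\log N+L\log^2L),
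$$
at size $N^{O(1)}2^{O(L\log L)}$. Whatever noiseless accuracy and robustness the staircase encoding has are retained. We make no new claim about adversaries who know the encoding.

## 6 Conclusion

The costs of system size and bond dimension in MPS preparation are almost additive. Depth $\Theta(\log N)$ is optimal and attainable at polynomial size for $4\le\chi\le N^{1/(\log\log N)^2}$. For polynomial $\chi$, a factor $\log^\delta N$ remains at polynomial size, or $\log\log N$ at slightly larger size. Whether it can be removed is open.

These are asymptotic results. Our estimate calls for about $D^{10}/\eta^2$ ports, so the circuits are not a practical substitute for the ancilla-free encodings of [1] on present devices. The amplification angles also depend on the numbers $\lambda$. These are independent of the data, but we have not bounded the classical cost of evaluating them.
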